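# $L^p$-Carleman spaces for $0<p<1$ with arbitrary weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hedenmalm and Wennman found two phase transitions for $L^p$-Carleman spaces with $0<p<1$, assuming convexity and regularity of the weight sequence. We locate both transitions for every positive weight sequence. We also determine exactly which sequences of $L^p$ functions make up the space in the disconnected phase. It follows that this space depends strictly on the tameness parameter, a question they left open.

## 1. Introduction

Fix $0<p<1$, $q=1-p$ and $\theta\ge0$. Function spaces are real and are taken on $\mathbb R$. Let $M=(M_n)_{n\ge0}$ be any positive sequence. Let $\ell^\infty_M$ be the space of sequences $(f_n)_{n\ge0}$ in $L^p$ with finite quasinorm $\sup_n\|f_n\|_p/M_n$, and let $c_{0,M}$ be the subspace where $\|f_n\|_p=o(M_n)$. We identify a smooth function $f$ with $(f,f',f'',\dots)$ and write $\|f\|_M$ for its quasinorm. Put
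$$\tau(A)=\limsup_n q^n\log A_n,\qquad \tau(f)=\limsup_n q^n\log\|f^{(n)}\|_\infty .$$

The test class $S^\theta_M$ consists of the smooth $f$ with bounded derivatives, $\|f\|_M<\infty$ and $\tau(f)\le\theta$. The *$L^p$-Carleman space* $W^\theta_M$ is its completion, that is, its closure in $\ell^\infty_M$. The class $S^\theta_M$ is *quasianalytic* if no nonzero member vanishes to infinite order at a point. This property is unchanged if one adds all dilates, as in [HW]. Finally, let $M'=(M_{n+1})_{n\geq 0}$ and
$$K_{-1}=0,\qquad K_n=\sum_{j=0}^n pq^{j-1}\log M_j,\qquad \kappa=\liminf_n K_n .$$

### Known results

Following Douady, Peetre [P] showed that the derivatives become independent in the Sobolev spaces $W^{k,p}$, $p<1$.

For $\theta=0$ and $M_n\ge1$, Behm and Wennman [BW] used an inequality of Hedenmalm to show that $W^0_M\subset C^\infty$ if $\kappa<\infty$. They conjectured that the derivatives are independent otherwise. Wennman [W] proved this when $\liminf q^n\log M_n>0$, and for certain regular log-convex weights.

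The strongest results I know are those of Hedenmalm and Wennman [HW]. They concern log-convex $M$.

1. If $\kappa<\infty$, then $W_M^\theta=S_M^\theta$.
2. If $\kappa=\infty$ and $M$ is *$p$-regular*, then $W^\theta_M=L^p\oplus W^{\theta/q}_{M'}$ and $c_{0,M}\subset W^\theta_M\subset\ell^\infty_M$. Here $p$-regular means that either $\liminf q^n\log M_n>0$, or $q^n\log M_n\to0$ and $\liminf \log M_n/(n\log n)>1$.
3. Let $\kappa<\infty$ and $\inf M_n>0$. For $\theta>0$ the class is not quasianalytic. For $\theta=0$ and *decay-regular* $M$, it is quasianalytic exactly when $\sum N_{n-1}/N_n=\infty$, where $N_n=\prod_{j\ge1}M_{n+j}^{pq^{j-1}}$. Decay-regular means that $M_{n+1}/M_n\le C^{n}$ or $\sum M_n/M_{n+1}<\infty$.

They ask whether the regularity assumptions can be dropped, what $W^\theta_M$ is when $\kappa=\infty$, and whether it then depends on $\theta$. We answer these three questions. Their further question about smaller test classes is not treated here.

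### New results

A *$\theta$-profile* is a positive log-convex sequence $(P_m)_{m\ge-1}$ with $\tau(P)\le\theta$ and
$$P_{m-1}\le M_m^pP_m^q\qquad(m\ge0).\tag{1}$$
If $M_n\ge c^{n+1}$ for some $c\in(0,1]$, then $P_m=c'c^m$ is a $\theta$-profile for small $c'>0$. This covers every log-convex weight and every weight bounded below.

**Theorem A.** *Let $M$ be any positive sequence. Then $S^\theta_M\ne\{0\}$ if and only if a $\theta$-profile exists. In that case $\kappa>-\infty$, and the following hold.*

*(i) If $\kappa<\infty$, then $W^\theta_M=S^\theta_M$ and there is a largest $\theta$-profile $N$. The class is quasianalytic if and only if $\sum N_{n-1}/N_n=\infty$. For log-convex $M$,*
$$N_n=e^{\theta q^{-n}}\prod_{j\ge1}M_{n+j}^{pq^{j-1}}.$$

*(ii) If $\kappa=\infty$, then $c_{0,M}\subset W^\theta_M$ and $W^\theta_M=L^p\oplus W^{\theta/q}_{M'}$.*

The equality $W^\theta_M=S^\theta_M$ follows from the argument of [HW]. Part (ii) and the quasianalyticity criterion are new even for log-convex weights.

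For example, let $M_n/M_{n-1}$ be constant on very long runs, equal to $\exp(q^{-k})$ on the run starting at $k$. This weight is not $p$-regular, and its classical Carleman class is quasianalytic, yet (ii) applies. Using $\exp(q^{-k/2})$ instead gives a weight with $\kappa<\infty$ that is not decay-regular.

To describe the disconnected space, put
$$T_m(\delta)=\exp\big((\theta+\delta)q^{-m}\big)\qquad(\delta>0).$$
A *block* of height $a>0$ and length $h>0$ is a function $\pm a1_I$, where $I$ is an interval of length $h$. Its *size* at level $n$ is $r=ah^{1/p}/M_n$. It is *$(n,\delta)$-admissible* if some $\theta$-profile $P$ satisfies
$$rP_{n-1}=ah,\qquad rP_n=a,\qquad rP_m\le T_m(\delta)\quad(m\ge0).$$
This is a numerical condition on $(a,h)$. Let $\Sigma_{n,\delta}$ be the set of finite, possibly empty, sums of $(n,\delta)$-admissible blocks on non-overlapping intervals.

**Theorem B.** *Let $\kappa=\infty$ and $S^\theta_M\ne\{0\}$. A sequence $(f_n)\in\ell^\infty_M$ belongs to $W^\theta_M$ if and only if*
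$$\inf_{g\in\Sigma_{n,\delta}}\|f_n-g\|_p=o(M_n)\quad\text{for every }\delta>0.\tag{2}$$

**Corollary C.** *Under the hypotheses of Theorem B:*

*(a) If $(f_n)\in W^\theta_M$, then $(c_nf_n(\cdot-t_n))\in W^\theta_M$ for all bounded $(c_n)$ and all real $t_n$.*

*(b) For every $\theta'>\theta$,*
$$c_{0,M}\subsetneq W^\theta_M\subsetneq W^{\theta'}_M\subsetneq\ell^\infty_M .$$

*(c) Suppose also that $M_n\ge c^{n+1}$ for some $c>0$ and $\log M_n=o(q^{-n})$. Let $(f_n)\in\ell^\infty_M$, with all $f_n$ supported in one bounded interval. Then $(f_n)\in W^\theta_M$ if and only if, for every $\theta'>\theta$,*
$$\sup\big\{\|f_n(\cdot+t)-f_n\|_p:\ |t|\le \exp(-p\theta'q^{-n})\big\}=o(M_n).$$

### Classical tools

We use the Paley–Wiener–Schwartz theorem, the $L^2$ maximal theorem, and the following results.

* **Kolmogorov's inequality** [K]. For $i<j<k$,
$$\|f^{(j)}\|_\infty\le2\|f^{(i)}\|_\infty^{(k-j)/(k-i)}\|f^{(k)}\|_\infty^{(j-i)/(k-i)}.$$
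* **The Denjoy–Carleman theorem** [H, Theorem 1.3.8]. Let $N$ be log-convex with $\sum N_{n-1}/N_n=\infty$. If $\|f^{(n)}\|_\infty\le CN_n$ for all $n$ and $f$ vanishes to infinite order at a point, then $f=0$.
* **Bernstein's inequality.** An entire function $u$ of exponential type at most $\sigma$ satisfies $\|u'\|\le\sigma\|u\|$ in $L^2(\mathbb R)$ and in $L^\infty(\mathbb R)$.

## 2. Nontriviality and the smooth phase

The first lemma combines the bootstrap of [BW, HW] with the classical regularization by Kolmogorov's inequality.

**Lemma 1.** *(a) If $B_m>0$ for $m\ge n$, $\tau(B)\le\theta$, and $B_{m-1}\le M_m^pB_m^q$ for $m>n$, then $q^n\log B_n+K_n\le\theta+\kappa$.*

*(b) Let $f\in S^\theta_M$, $\|f\|_M=1$ and $B_m=\|f^{(m)}\|_\infty$. Then (a) applies for every $n\ge0$, and $B_m\le CP_m$ for some $\theta$-profile $P$.*

*Proof.* (a) The sequence $q^m\log B_m+K_m$ is nondecreasing, and its lower limit is at most $\theta+\kappa$.

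(b) For $u\in C^1\cap L^p$ we have $\|u\|_\infty\le\|u'\|_1\le\|u'\|_p^p\|u'\|_\infty^q$. Hence $B_{m-1}\le M_m^pB_m^q$ for $m\ge1$. By Kolmogorov's inequality, the largest log-convex minorant $A$ of $B$ satisfies $B/2\le A\le B$. Thus $A_{m-1}\le2^qM_m^pA_m^q$ for $m\ge1$. Put $A_{-1}=A_0^2/A_1$. Then $\varepsilon A$ is a $\theta$-profile for small $\varepsilon>0$. ∎

Conversely, we must build a function from a profile. The infinite convolutions of boxes used in [HW] spread out when many boxes have comparable widths. We replace each such group of boxes by a spline that is concentrated uniformly in its order. The truncated arcsine series below is borrowed from spline quasi-interpolation (see [S]).

Fix an integer $s>1/p$, and let $H^s$ be the $L^2$-Sobolev space. By Hölder's inequality and Plancherel's theorem,
$$\|v\|_p\le C\|(1+|x|)^sv\|_2\le C'\|\hat v\|_{H^s}.\tag{3}$$

**Lemma 2.** *There are $C=C(p)$ and even entire functions $\Psi_\ell$, $\ell\ge1$, real on $\mathbb R$ and of exponential type at most $3\ell$, such that $\Psi_\ell(0)=1$ and, on $\mathbb R$:*

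*(a) $|\xi^j\Psi_\ell|\le\pi^j$ for $0\le j\le\ell$, and $|\Psi_\ell^{(i)}|\le C$ for $i\le s$;*

*(b) $\|\xi^j\Psi_\ell\|_{H^s}\le C\pi^j$ for $0\le j<\ell$;*

*(c) $\xi^\ell\Psi_\ell$ is the Fourier transform of a finite sum of point masses whose weights satisfy $\sum|w_k|^p\le C^\ell$.*

*Proof.* Write $(\arcsin y/y)^\ell=\sum_i d_iy^{2i}$. Then $d_i\ge0$ and $\sum d_i=(\pi/2)^\ell$. Put
$$u(\xi)=\Big(\frac{\sin(\xi/2)}{\xi/2}\Big)^\ell\sum_{i\le\ell}d_i\sin^{2i}(\xi/2).$$
This function has type at most $3\ell/2$. We have $u(0)=1$ and $0\le u\le1$ on $[-\pi,\pi]$, and $|\xi^\ell u(\xi)|$ is $2\pi$-periodic. Hence $|u|\le\min(1,\pi/|\xi|)^\ell$ on $\mathbb R$. Bernstein's inequality gives
$$\|u^{(i)}\|_\infty\le C\ell^s,\qquad\|(\xi^ju)^{(i)}\|_2\le C\ell^s\pi^j\qquad(i\le s,\ j<\ell).\tag{4}$$

For complex $|\xi|\le1$ we have $|\sin(\xi/2)|\le0.53$ and $|\sin(\xi/2)/(\xi/2)|\le1.05$. Estimating the tail of the series gives
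$$|1-u|\le\big(1.05\cdot\tfrac\pi2\cdot0.53^2\big)^\ell\le1$$
on this disc. By periodicity, $|\xi^ju|\le4/(1+|\xi|)$ for $j<\ell$ on all unit discs centred in $2\pi\mathbb Z$. Let $\Omega=2\pi\mathbb Z+[-\frac12,\frac12]$. Cauchy's estimates give
$$|(\xi^ju)^{(i)}|\le C/(1+|\xi|)\quad\text{on }\Omega\qquad(i\le s,\ j<\ell).\tag{5}$$

Fix a smooth even $2\pi$-periodic function $\chi\ne0$, supported in $\Omega$, with nonnegative Fourier coefficients and positive mean. The autocorrelation of a narrow nonnegative bump will do. Let $\chi_\ell$ be its $\ell$-th Fourier partial sum, normalized by $\chi_\ell(0)=1$. Then $|\chi_\ell|\le1$. Its derivatives of orders $0,\dots,s$ are $O(1)$ everywhere and $O(\ell^{-s})$ off $\Omega$.

Set $\Psi_\ell=\chi_\ell u$. Leibniz's rule, with (5) on $\Omega$ and (4) off $\Omega$, gives (a) and (b). Finally, $\xi^\ell\Psi_\ell$ is a combination of the $e^{ik\xi/2}$ with $|k|\le5\ell$. It is bounded by $\pi^\ell$, and hence so is each coefficient. This gives (c). ∎

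**Proposition 3.** *If $P$ is a $\theta$-profile, then $S_M^\theta\neq\{0\}$. If also $\sum P_{n-1}/P_n<\infty$, then $S^\theta_M$ contains a nonzero compactly supported function.*

*Proof.* It suffices to find $f\ne0$ with $\tau(f)\le\theta$ and $\|f^{(n)}\|_p\le C^{n+1}M_n$, since then $f(\cdot/C)\in S^\theta_M$. The numbers $a_n=P_{n-1}/P_n$ are nonincreasing, and (1) says that
$$M_n\ge P_na_n^{1/p}=P_{-1}\frac{a_n^{1/p}}{a_0\cdots a_n}.$$
If $\inf a_n>0$, then $M_n\ge c^{n+1}$. By (3), any nonzero real $f$ with $\hat f\in C_c^\infty$ works.

Otherwise round each $a_n$ down to a power of $2$. Let $b_0>b_1>\cdots$ be the resulting values and $\ell_0,\ell_1,\dots$ their multiplicities. Define
$$\hat f(\xi)=\prod_{k\ge0}\Psi_{\ell_k}(b_k\xi).$$
The product converges locally uniformly on $\mathbb R$, because $|\Psi_\ell(\xi)-1|\le C|\xi|$. It is real, even, bounded by $1$, and equal to $1$ at $0$.

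Lemma 2(a) gives $|\xi|^{n+1}|\hat f|\le C^{n+1}P_n$, so $f$ is smooth. Splitting $\int|\xi|^n|\hat f|$ at $|\xi|=1$ and at $|\xi|=e+P_{n+1}$ gives
$$\|f^{(n)}\|_\infty\le C^{n+1}\big(1+P_n\log(e+P_{n+1})\big).$$
Since $\log(e+P_{n+1})=O(q^{-n})$, we get $\tau(f)\le\theta$.

Write $n=\ell_0+\dots+\ell_{k-1}+j$ with $0\le j<\ell_k$. Then
$$\xi^n\hat f(\xi)=b_k^{-j}V(b_k\xi)\prod_{i<k}\xi^{\ell_i}\Psi_{\ell_i}(b_i\xi),\qquad V(\xi)=\xi^j\Psi_{\ell_k}(\xi)\prod_{i>k}\Psi_{\ell_i}(b_i\xi/b_k).$$
Since $\sum_{i>k}b_i/b_k\le1$ and $|\Psi_\ell|\le1$, Lemma 2(a) and Leibniz's rule bound the first $s$ derivatives of the last product by a constant. So $\|V\|_{H^s}\le C\pi^j$. By (3), Lemma 2(c) and the $p$-triangle inequality,
$$\|f^{(n)}\|_p\le C^{n+1}b_k^{1/p-j-1}\prod_{i<k}b_i^{-\ell_i}\le C_1^{n+1}\frac{a_n^{1/p}}{a_0\cdots a_n}\le C_2^{n+1}M_n .$$

If $\sum a_n<\infty$, the partial products are Fourier transforms of distributions supported in $|x|\le3\sum a_n$. They converge boundedly, so $f$ is supported there too. ∎

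**Proof of Theorem A, except (ii).** Lemma 1 and Proposition 3 give the nontriviality criterion and $\kappa>-\infty$.

Let $\kappa<\infty$ and put $U_n=\exp(q^{-n}(\theta+\kappa-K_n))$, so that $\tau(U)=\theta$. By Lemma 1, $\|f^{(n)}\|_\infty\le U_n\|f\|_M$ on $S_M^\theta$. Cauchy sequences therefore converge uniformly with all derivatives, and their limits obey the same bound. Hence $W^\theta_M=S^\theta_M$.

Every $\theta$-profile is at most $U$, by Lemma 1(a). Suprema preserve log-convexity and (1), so the supremum $N$ of all $\theta$-profiles is a $\theta$-profile. If $\sum N_{n-1}/N_n=\infty$, Lemma 1(b) and the Denjoy–Carleman theorem give quasianalyticity. If the series converges, Proposition 3 excludes it.

For log-convex $M$, the sequence $K_n$ converges and $U_n$ equals the product displayed in (i). Thus $U$ is log-convex and satisfies (1) with equality, so $N=U$. ∎

## 3. Improving profiles when $\kappa=\infty$

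From now on, $K_n\to\infty$ and a $\theta$-profile exists. Given $\gamma\in\{3,4\}$, write $E_m=\exp(m^\gamma)$.

The next lemma replaces all regularity assumptions. Its starting point is that the total slack in (1) is infinite, however irregularly it is distributed.

**Lemma 4.** *There is $C_0=C_0(p)$ with the following property. Let $n\ge0$, $r>0$, and let the positive sequence $(B_m)_{m\ge n}$ satisfy*
$$B_{m-1}\le E_m(rM_m)^pB_m^q,\qquad B_m^2\le E_mB_{m-1}B_{m+1}\qquad(m>n).\tag{6}$$
*Let $Y\ge C_0q^{n/2}$ and $\lambda=\exp(-Yq^{-n})$. Then there is $(A_m)_{m\ge n}$ with $A_n=B_n$, $\tau(A)=\tau(B)$, and*
$$A_{m-1}\le E_m^{-1}(\lambda rM_m)^pA_m^q,\qquad A_m^2\le E_m^{-1}A_{m-1}A_{m+1}\qquad(m>n),\tag{7}$$
$$A_{n+1}\ge E_n^2\lambda^{-p}B_{n+1},\qquad A_m\le\lambda B_m\exp\big((Y+C_0q^{n/2})q^{-m}\big)\quad(m\geq n).\tag{8}$$

*Proof.* Put $x_m=q^m\log B_m$ and, for $m>n$,
$$s_m=x_m-x_{m-1}+q^{m-1}\big(m^\gamma+p\log(rM_m)\big).$$
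The first inequality in (6) says $s_m\ge0$. The second gives $\log B_m\ge-O(m^{\gamma+2})$, so $x_m$ is bounded below. Therefore
$$\sum_{n<m\le k}s_m=x_k+K_k+O(1)\longrightarrow\infty .$$

Let $\varepsilon=p^2/2$, and note that $1-\varepsilon\ge q^{1/2}$. Let $z_m=Zq^{m/2}$, with $Z=Z(p)$ so large that $z_{m-1}-z_m\ge2q^{m-1}m^\gamma$ for all $m\ge1$. Define
$$w_n=Y+z_n,\qquad w_m=w_{m-1}-\min(s_m,\varepsilon w_{m-1}).$$
Then $w_m\downarrow0$, because a positive limit would force $\sum s_m<\infty$. Also $w_m\ge Y(1-\varepsilon)^{m-n}\ge C_0q^{m/2}$. Set
$$y_m=w_m-z_m,\qquad A_m=\lambda B_m\exp(y_mq^{-m}).$$
Then $A_n=B_n$ and $\tau(A)=\tau(B)$. The upper bound in (8) holds if $C_0\ge Z$.

By construction $y_m-y_{m-1}\ge2q^{m-1}m^\gamma-s_m$, which is equivalent to the first inequality in (7). The second difference of $y_mq^{-m}$ is
$$q^{-m}\Big(\frac{y_{m+1}}q-2y_m+qy_{m-1}\Big)\ge q^{-m}\Big(\frac{p^2-\varepsilon}q\,w_m-\frac2qz_m\Big)\ge q^{-m/2}\Big(\varepsilon C_0-\frac{2Z}q\Big).$$
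For large $C_0$ this is at least $2m^\gamma$, which gives the second inequality in (7).

Finally, $y_{n+1}\ge(1-\varepsilon)Y$, so
$$\log(A_{n+1}/B_{n+1})\ge(p+\varepsilon)Yq^{-n}\ge pYq^{-n}+2n^\gamma.\qquad∎$$

**Mollifiers.** We attach to $A$ the standard infinite convolution ([H, Theorem 1.3.5], used in this setting in [BW, HW]). Let $H_b=b^{-1}1_{[0,b]}$ and $b_j=A_{n+j-1}/A_{n+j}$. By (7), $b_{j+1}\le b_j/2$. Thus $\varphi=H_{b_1}*H_{b_2}*\cdots$ is a smooth probability density supported in $[0,2A_n/A_{n+1}]$.

The derivative $\varphi^{(j-1)}$ is $(b_1\cdots b_{j-1})^{-1}$ times a signed sum of $2^{j-1}$ translates of $H_{b_j}*H_{b_{j+1}}*\cdots$. The latter function is bounded by $1/b_j$ and supported in $[0,2b_j]$. Hence, for $m>n$,
$$A_n\|\varphi^{(m-n-1)}\|_\infty\le2^mA_m,\qquad A_n^p\|\varphi^{(m-n-1)}\|_p^p\le2^m\frac{A_{m-1}}{A_m^q}\le\frac{2^m}{E_m}(\lambda rM_m)^p.\tag{9}$$

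**Proposition 5.** $c_{0,M}\subset W^\theta_M$.

*Proof.* We use the sawtooth idea of Douady and Peetre. Let $D_i$ be the space of $u\in C_c^\infty$ with
$$|u|_i:=\sup_{m\ge i}\frac{\|u^{(m-i)}\|_p}{M_m}<\infty,\qquad\limsup_m q^m\log\|u^{(m-i)}\|_\infty\le\theta .$$
Apply Lemma 4 to a $\theta$-profile, with $n=i$, $r=1$ and $Y\to\infty$. By (8) and (9), for every $t>0$ the space $D_{i+1}$ contains probability densities $\varphi$ supported in $[0,t]$ with $|\varphi|_{i+1}$ arbitrarily small.

Given $u\in D_{i+1}$, let $c_j=\int_{jt}^{(j+1)t}u$ and
$$v(x)=\int_{-\infty}^x\Big(u(y)-\sum_jc_j\varphi(y-jt)\Big)dy .$$
The sum is finite. The function $v$ is supported within distance $t$ of $\operatorname{supp}u$, and $|v|\le2t\|u\|_\infty$. So $v\in D_i$. Choosing first $t$ and then $\varphi$ makes $\|v\|_p$ and $|v'-u|_{i+1}$ arbitrarily small.

Fix $n$ and a bounded interval $I$. Start with $u_n=1_I*\varphi\in D_n$, where $\varphi\in D_{n+1}$ makes $\|u_n-1_I\|_p$ and $|u_n'|_{n+1}$ small. Apply the preceding step $n$ times to obtain $u_{n-1},\dots,u_0$. Then $u_0\in S^\theta_M$ is arbitrarily close to the sequence with $1_I$ in position $n$ and zeros elsewhere. Such sequences span a dense subspace of $c_{0,M}$. ∎

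### Subdividing blocks

Lowering the height of a block preserves admissibility, since the same profile works.

If a block is $(n,\delta)$-admissible, log-convexity gives $rP_m\ge ah^{n-m}$ and $P_{m-1}/P_m\ge h$ for $0\le m\le n$. With (1), this yields
$$h^{n-m}M_n\le M_m,\qquad ah^{n-m}\le T_m(\delta)\qquad(0\le m\le n).\tag{10}$$
Conversely, if (10) holds, then the choice $rP_m=ah^{n-m}$ for $-1\le m\le n$ satisfies (1) and $rP_m\le T_m(\delta)$ for $0\le m\le n$.

Call a block *weakly $(n,\delta)$-admissible* if, for $\gamma=4$, there is a positive sequence $(B_m)_{m\ge n}$ satisfying (6) and
$$B_n=a\le E_nhB_{n+1},\qquad\tau(B)\le\theta,\qquad B_m\le T_m(\delta)\quad(m\ge n),$$
and if moreover
$$h^{n-m}M_n\le E_nM_m,\qquad ah^{n-m}\le E_nT_m(\delta)\qquad(1\le m<n).\tag{11}$$
Admissible blocks are weakly admissible. For the rest of the paper $\gamma=4$.

**Lemma 6.** *Fix $\delta>0$, let $n$ be large, and put $L=\lceil\exp(p\delta q^{-n})\rceil$. Cut a weakly $(n,\delta)$-admissible block into $L$ equal blocks, of length $h'=h/L$ and size $r'=rL^{-1/p}$. These blocks are $(n,3\delta)$-admissible.*

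*More precisely, there is $(A_m)_{m\ge n}$ satisfying (7) with $\lambda r=r'$, such that $A_n=a$, $\tau(A)\le\theta$, $A_m\le T_m(3\delta)$, and*
$$\frac a{A_{n+1}}\le\frac{h'}{E_n},\qquad (h')^{n-m}M_n\le\frac{M_m}{E_n},\qquad a(h')^{n-m}\le\frac{T_m(3\delta)}{E_n}\quad(0\le m<n).\tag{12}$$
*The threshold for $n$ does not depend on the block.*

*Proof.* Apply Lemma 4 with $\lambda=L^{-1/p}$, so that $Y=\delta+o(1)$. This gives all the assertions about $A$.

For $m\ge1$, the last two inequalities in (12) follow from (11), because $L/E_n^2\to\infty$. For $m=0$, the existence of a $\theta$-profile and (1) give $M_n\ge\exp(-O(q^{-n}))$. So (11) with $m=1$ gives $h\le\exp(O(q^{-n}/n))$, and hence $h'\le1$. Therefore $(h')^nM_n\le E_nM_1/L$ and $a(h')^n\le E_nT_1(\delta)/L$, which suffices.

Finally, put $A_m=a(h')^{n-m}$ for $-1\le m<n$. Then $A/r'$ is the profile required for admissibility. ∎

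## 4. Theorem B: sufficiency

**One block.** Fix $\delta$ and let $n$ be large. Take one of the small blocks of Lemma 6. Drop the primes and write it as $\beta=\pm a1_{[0,h]}$. We construct a smooth $F$ supported in $[0,h]$ with $\tau(F)\le\theta$ and, for all $m\ge0$,
$$\|F^{(m)}-1_{m=n}\,\beta\|_p^p\le2^{-n}(rM_m)^p,\qquad\|F^{(m)}\|_\infty\le2^{-n}T_m(4\delta).\tag{13}$$

Let $\eta=2^{-n^2}$. Let $\Lambda_0,\dots,\Lambda_{n-1}$ be the Lagrange basis for the nodes $x_i=i/(2n)$, $0\le i<n$. Put
$$w_i=\eta\sum_{j=0}^{1/\eta-2}\Lambda_i(j\eta),\qquad v=1_{[0,1-\eta]}-\sum_{i<n}w_iH_\eta(\cdot-x_i).$$
We have $1_{[0,1-\eta]}=\eta\sum_{j=0}^{1/\eta-2}H_\eta(\cdot-j\eta)$, and $\int t^kH_\eta(t-x)\,dt$ is a polynomial of degree $k$ in $x$. Hence the moments of $v$ of order less than $n$ vanish. Also $|w_i|\le(2n)^n$, so
$$\|v-1_{[0,1]}\|_p^p\le\eta+n(2n)^{np}\eta^q\le4^{-n}.$$
The function $v$ is supported in $[0,1-\eta]$. It is a combination of $n+1$ indicators of intervals, with coefficients of modulus at most $(2n)^n/\eta$. Put $D=(2n+2)(2n)^n/\eta=e^{O(n^2)}$.

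Let $u=\pm av(\cdot/h)$, and let $\varphi$ be the mollifier attached to $A$. By (12), $\operatorname{supp}\varphi\subset[0,2h/E_n]\subset[0,\eta h]$. So $u*\varphi$ is supported in $[0,h]$ and has $n$ vanishing moments. It therefore equals $F^{(n)}$ for a smooth $F$ supported in $[0,h]$. We have the following estimates.

* For $m\le n$, integration gives $\|F^{(m)}\|_\infty\le Dah^{n-m}$. For $m<n$, (12) then gives $\|F^{(m)}\|_\infty\le DT_m(3\delta)/E_n$ and $\|F^{(m)}\|_p\le DrM_m/E_n$.
* For $m=n$, we have $\|F^{(n)}-u\|_p^p\le2Da^ph/E_n$ and $\|u-\beta\|_p^p\le4^{-n}a^ph$, where $a^ph=(rM_n)^p$.
* For $m>n$, write $F^{(m)}=u'*\varphi^{(m-n-1)}$. By (9), $\|F^{(m)}\|_\infty\le D2^mA_m$ and $\|F^{(m)}\|_p^p\le D2^mE_m^{-1}(rM_m)^p$.

These give $\tau(F)\le\theta$, and (13) for large $n$.

**Summation.** Let $(f_n)\in\ell^\infty_M$ satisfy (2). Choose $\delta_n\downarrow0$ so slowly that two things hold. First, there are $g_n\in\Sigma_{n,\delta_n}$ with $\|f_n-g_n\|_p=o(M_n)$. Second, Lemma 6 and (13) apply to $(n,\delta_n)$ for all large $n$.

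Subdivide the blocks of $g_n$ and add the corresponding functions $F$. Their supports do not overlap, and $\sum r^p=\|g_n\|_p^p/M_n^p\le C$. We obtain $F_n$ with $\tau(F_n)\le\theta$ and
$$\|F_n^{(m)}-1_{m=n}\,g_n\|_p^p\le C2^{-n}M_m^p,\qquad\|F_n^{(m)}\|_\infty\le2^{-n}T_m(4\delta_n).$$

For large $k$, the series $G_k=\sum_{n\ge k}F_n$ converges uniformly with all derivatives. For each $j>k$,
$$\|G_k^{(m)}\|_\infty\le\sum_{k\le n<j}\|F_n^{(m)}\|_\infty+T_m(4\delta_j).$$
So $\tau(G_k)\le\theta+4\delta_j$ for all $j$, that is, $\tau(G_k)\le\theta$. Moreover,
$$\|G_k^{(m)}-1_{m\ge k}\,g_m\|_p^p\le2C2^{-k}M_m^p .$$
Thus $G_k\in S^\theta_M$. By Proposition 5, $G_k+(f_0,\dots,f_{k-1},0,\dots)\in W^\theta_M$. These elements converge to $(f_n)$ as $k\to\infty$. ∎

## 5. Theorem B: necessity

We need two elementary facts about a smooth function $u$ on a compact interval $J$.

First, if $|u|\le b$ on at least half of $J$ by measure, then
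$$\min_J|u^{(k)}|\le b\,(4k/|J|)^k,\tag{14}$$
with the convention $0^0=1$. For $k\ge1$, choose $k+1$ points where $|u|\le b$, at mutual distances at least $d=|J|/(2k)$. The divided difference at these points has modulus at most $b(2/d)^k/k!$, and it equals $u^{(k)}(x)/k!$ for some $x\in J$.

Second, repeated use of the mean value theorem gives, for $j\le k$,
$$\max_J|u^{(j)}|\le\sum_{i=j}^k|J|^{i-j}\min_J|u^{(i)}|+|J|^{k-j}\operatorname{osc}_Ju^{(k)},\tag{15}$$
where $\operatorname{osc}=\max-\min$.

Condition (2) defines a closed subset of $\ell^\infty_M$. So it suffices to prove it for $0\ne f\in S^\theta_M$. Fix $\delta>0$, let $n$ be large, and put $g=f^{(n)}$.

**Step 1: choice of the blocks.** Let $d\nu=M_n^{-p}|g|^pdx$. Call $x$ *good* if every bounded interval $J\ni x$ satisfies
$$\int_J|f^{(m)}|^p\le2^{m+n}M_m^p\,\nu(J)\quad(m\ge0),\qquad\frac1{|J|}\int_J|g|^{p/2}\le n|g(x)|^{p/2}.\tag{16}$$
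By continuity it is enough to test open intervals.

Every finite family of intervals has a subfamily with the same union and overlap at most $2$. So for each $m$, the first condition fails on a set of $\nu$-measure at most $2^{1-m-n}\|f\|_M^p$. By the $L^2$ maximal theorem applied to $|g|^{p/2}$, the second fails on a set of $\nu$-measure $O(n^{-2})$.

The function $g$ is Lipschitz and lies in $L^p$, so it tends to $0$ at both ends of each component of $\{g\ne0\}$. Starting from a point of each component and moving in both directions, cut the component into consecutive compact intervals $I$ on which
$$\max_I|g|=(1+1/n)\min_I|g|.$$
To $I$ attach the block with height $a=\min_I|g|$ and the sign of $g$. It differs from $g$ on $I$ by at most $|g|/n$.

The intervals containing no good point have total $\nu$-measure $O(n^{-2})$. Hence a finite sum of blocks whose intervals contain good points approximates $g$ within $o(M_n)$. By Lemma 6, and since $\delta$ is arbitrary, it remains to show that each such block is weakly $(n,\delta)$-admissible.

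Fix such an interval $I=[x_0,x_0+h]$.

**Step 2: lower derivatives.** Let $m<n$. Apply (14) to $f^{(m)}$ on $I$, with $k=n-m$. This gives $ah^{n-m}\le(4n)^nb$ whenever $|f^{(m)}|\le b$ on half of $I$.

One valid choice is $b=\|f^{(m)}\|_\infty\le C_{f,\delta}T_m(\delta)$. By (16) and Chebyshev's inequality, another is $b=(2\cdot4^n)^{1/p}\,2aM_m/M_n$. Together they give (11) for large $n$.

**Step 3: a stopping time for the higher derivatives.** Let $G(t)=\pm g(x_0+ht)/a$, with the sign chosen so that $G$ has range $[1,1+1/n]$ on $[0,1]$. For $k\ge0$ put $m=n+k$. Write $X\lesssim X'$ if $X\le e^{Cm^3}X'$ with $C$ depending only on $p$.

By (16), for every $R\ge1$ we have $|G|\le b:=(4n)^{2/p}$ on at least half of $[0,R]$. Also $\max_{[0,1]}|G'|\ge1/n$. So (14) and (15) give, for $k\ge1$,
$$\frac1n\le\frac{k(4k)^kb}R+R^{k-1}\operatorname{osc}_{[0,R]}G^{(k)}.$$
Put $R_k=2nk(4k)^kb$ and $\varepsilon_k=R_k^{1-k}/(2n)$. Then
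$$\operatorname{osc}_{[0,R_k]}G^{(k)}\ge\varepsilon_k,\qquad R_k^k\lesssim1,\qquad1\lesssim\varepsilon_k\le1 .$$

Let $t_0=1$, and let $t_k$ be the least $t\ge t_{k-1}$ with $\operatorname{osc}_{[0,t]}G^{(k)}\ge\varepsilon_k$. Since $R_k$ increases, $t_k\le R_k$. Put
$$J_k=[0,t_k],\qquad O_k=\operatorname{osc}_{J_k}G^{(k)},\qquad V_k=\max_{J_k}|G^{(k)}| .$$
Then $1\lesssim O_k$ for all $k$, and $O_k=\varepsilon_k$ whenever $t_k>t_{k-1}$.

By (14) on $[0,1]$, we have $\min_{J_k}|G^{(i)}|\le2(4i)^i$ for all $i,k$. Consequently
$$1\lesssim V_k\lesssim O_k,\qquad\max_{J_k}|G|\lesssim1.\tag{17}$$
For the last bound, let $i\le k$ be the last index with $t_i>t_{i-1}$. Apply (15) on $J_i=J_k$ with top order $i$, using $O_i\le1$ and $t_i\le R_i$. If there is no such index, then $J_k=[0,1]$ and $|G|\le2$ there.

**Step 4: the inequalities (6).** Let $k\ge1$ and $\rho_k=h^kM_{n+k}/M_n$. By (16) and (17),
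$$\int_{J_{k-1}}|G^{(k)}|^p\le4^m\rho_k^p\int_{J_{k-1}}|G|^p\lesssim\rho_k^p .$$
Since $V_{k-1}\lesssim O_{k-1}\le\int_{J_{k-1}}|G^{(k)}|$, we obtain
$$V_{k-1}\lesssim\rho_k^pV_k^q,\qquad V_{k-1}\lesssim V_k.\tag{18}$$

We also have
$$V_k^2\lesssim V_{k-1}V_{k+1}.\tag{19}$$
Indeed, if $t_k>t_{k-1}$, then $V_k\lesssim\varepsilon_k\le1$, and (19) follows from (17). If $t_k=t_{k-1}$, use Landau's inequality $\|u'\|^2\le C\|u\|(\|u\|+\|u''\|)$ for sup norms on an interval of length at least $1$. Applied to $G^{(k-1)}$ on $J_k$, it gives $V_k^2\le CV_{k-1}(V_{k-1}+V_{k+1})$. Here $V_{k-1}\lesssim V_{k+1}$ by (18), which proves (19).

Set $B_n=a$ and $B_{n+k}=ah^{-k}V_k$ for $k\ge1$. Recall that $1\le V_0\le2$ and $(rM_n)^p=a^ph$. For large $n$ we have $e^{Cm^3}\le E_m$ for all $m\ge n$. So (18) and (19) give (6) and $a\le E_nhB_{n+1}$.

Finally, $B_m\le\|f^{(m)}\|_\infty$. Hence $\tau(B)\le\theta$, and $B_m\le T_m(\delta)$ for all $m\ge n$ once $n$ is large. The block is weakly admissible. ∎

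## 6. Consequences

**Proof of Theorem A(ii).** The inclusion $c_{0,M}\subset W^\theta_M$ is Proposition 5.

Differentiation maps $S^\theta_M$ injectively into $S^{\theta/q}_{M'}$. Hence $W^\theta_M\subset L^p\oplus W^{\theta/q}_{M'}$ and $S^{\theta/q}_{M'}\neq\{0\}$. The weight $M'$ also has $\kappa=\infty$, so Theorem B applies to $(M',\theta/q)$.

A block that is $(n-1,\delta/q)$-admissible for $(M',\theta/q)$ is weakly $(n,\delta)$-admissible for $(M,\theta)$. To see this, take $B_m=rP_{m-1}$ and use (10), noting that (11) omits $m=0$. Lemma 6 and Theorem B now give the reverse inclusion. ∎

**Proof of Corollary C.** *Part (a).* By homogeneity assume $|c_n|\le1$. Each $\Sigma_{n,\delta}$ is invariant under translations and under multiplication by such scalars, so Theorem B applies.

*A supply of admissible blocks.* Fix a $\theta$-profile $P$. For $Y\ge C_0q^{n/2}$ put
$$h=(M_n/P_n)^p\exp(-pYq^{-n}).$$
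Apply Lemma 4 to $P$ with $r=1$, and let $Q=A/\lambda$. Since $P_n/P_{n+1}\le P_{n-1}/P_n\le(M_n/P_n)^p$, we get
$$Q_n=M_nh^{-1/p},\qquad Q_n\le hQ_{n+1},\qquad Q_m\le P_m\exp\big((Y+C_0q^{n/2})q^{-m}\big)\quad(m\ge n).\tag{20}$$
If $h^{n-m}M_n\le M_m$ for $0\le m<n$, then setting $Q_m=Q_nh^{n-m}$ for $m<n$ makes $Q$ a $\theta$-profile. This is the case for large $Y$. Now take $r\le1$ so small that $rQ_m\le T_m(\delta)$ for all $m\geq 0$. We conclude that *for all $n$ and $\delta$ there is an $(n,\delta)$-admissible block of size at most $1$.*

*Part (b).* Disjoint translates of such a block give $f_n\in\Sigma_{n,1/n}$ with $M_n^p\le\|f_n\|_p^p\le2M_n^p$ for $n\ge1$. By Theorem B, $(0,f_1,f_2,\dots)\in W^\theta_M\setminus c_{0,M}$.

Now let $\delta=(\theta'-\theta)/3$ and let $n$ be large. Take an $(n,\delta)$-admissible block of size at most $1$, and let $a$ be its height. Let $h_*$ be the infimum of the lengths of the $(n,\delta)$-admissible blocks of height $a$. Log-convexity gives $h_*\ge a/T_{n+1}(\delta)>0$. Every $(n,\delta)$-admissible block of height at least $a$ has length at least $h_*$.

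Choose an $(n,\delta)$-admissible block of height $a$, length $h\le2h_*$ and size at most $1$. By Lemma 6, blocks of height $a$ and length $h'=h/L$ are $(n,3\delta)$-admissible. For the parameter $\theta'$ they are therefore $(n,\delta')$-admissible for every $\delta'>0$.

Let $f_n$ alternate between $2a$ and $-2a$ on $3k$ consecutive intervals of length $h'$, and vanish elsewhere. Since $a^ph'\le M_n^p/L$, we can choose $k$ so that $M_n\le\|f_n\|_p\le2M_n$. Put $f_n=0$ for small $n$. By Theorem B, $(f_n/2)\in W^{\theta'}_M$, and so $(f_n)\in W^{\theta'}_M$.

Let $g\in\Sigma_{n,\delta}$, for the parameter $\theta$. Suppose that $|f_n-g|<a$ on a set of positive measure in each of three consecutive intervals. Then $g$ changes sign twice, so it has a block of height greater than $a$ and length at most $3h'<h_*$. This is impossible. Hence
$$\|f_n-g\|_p^p\ge kh'a^p\ge M_n^p/6,$$
and $(f_n)\notin W^\theta_M$.

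Finally, $W^{\theta'}_M\subsetneq W^{\theta'+1}_M\subset\ell^\infty_M$.

*Part (c).* Suppose $(f_n)\in W^\theta_M$, and let $\theta<\theta''<\theta'$. Fix $\delta$ and $k$ with $\theta+\delta<(1-q^k)\theta''$. Take $g_n\in\Sigma_{n,\delta}$ with $\|f_n-g_n\|_p=o(M_n)$. Because the supports of the $f_n$ are uniformly bounded, this estimate survives deleting the blocks of height less than $M_n/n$.

For a remaining block, $k$ applications of (1) give
$$a\le r^{1-q^k}\,T_n(\delta)\prod_{j=1}^kM_{n+j}^{pq^{j-1}}.$$
Insert $r=ah^{1/p}/M_n$, $a\ge M_n/n$ and $|\log M_n|=o(q^{-n})$. We get $h\ge\exp(-p\theta''q^{-n})$ for large $n$. So for $|t|\le\exp(-p\theta'q^{-n})$,
$$\|g_n(\cdot+t)-g_n\|_p^p\le2|t|\exp(p\theta''q^{-n})\|g_n\|_p^p=o(M_n^p).$$
The same bound $o(M_n^p)$ follows for $f_n$.

Conversely, assume the stated condition and normalize so that $\|f_n\|_p\le M_n/2$. Given $\delta$, fix $\theta'\in(\theta,\theta+\delta)$ and put $h=\exp(-p\theta'q^{-n})$. On each interval $I$ of the grid $h\mathbb Z$, choose a value $c_I$ of $f_n$ with
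$$\int_I|f_n-c_I|^p\le\frac1h\iint_{I\times I}|f_n(x)-f_n(y)|^p\,dx\,dy .$$
Then $g_n=\sum c_I1_I$ is a finite sum, and
$$\|f_n-g_n\|_p^p\le2\sup_{|t|\le h}\|f_n(\cdot+t)-f_n\|_p^p=o(M_n^p).$$
For large $n$ its blocks have size at most $1$. It therefore suffices to show that the block of length $h$ and size $1$ is $(n,\delta)$-admissible for large $n$.

Use (20) with $P_m=c'c^m$, where $c,c'\le1$. Then $Y=\theta'+o(1)$, so $Q_m\le T_m(\delta)$ for $m\ge n$. Also $h^{n-m}M_n\le hM_n\le c^{n}\le M_m$ for $m<n$, so $Q$ extends to a $\theta$-profile. For $m=n-j$ with $1\le j\le n$,
$$q^n\log Q_m=\theta'(1-pj)+o(1),$$
uniformly in $j$. This is negative if $j\ge2/p$. For the finitely many other $j$ it is at most $(\theta+\delta)q^j$, because $1-pj\le q^j$. So $Q_m\le T_m(\delta)$ for all $m\geq 0$, and Theorem B completes the proof. ∎

## References

[BW] G. Behm and A. Wennman, *Carleman–Sobolev classes for small exponents*, arXiv:1404.3127.

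[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer.

[HW] H. Hedenmalm and A. Wennman, *A critical topology for $L^p$-Carleman classes with $0<p<1$*, Math. Ann. 371 (2018); arXiv:1708.08840.

[K] A. N. Kolmogorov, *On inequalities between the upper bounds of the successive derivatives of an arbitrary function on an infinite interval* (1939), Amer. Math. Soc. Translation No. 4 (1949).

[P] J. Peetre, *A remark on Sobolev spaces. The case $0<p<1$*, J. Approx. Theory 13 (1975), 218–228.

[S] I. J. Schoenberg, *Cardinal Spline Interpolation*, SIAM, 1973.

[W] A. Wennman, *Independence of derivatives in Carleman–Sobolev classes for exponents $0<p<1$*, arXiv:1405.2787.
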